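# A characterization of uniformly Lipschitz normally embedded varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an irreducible closed analytic subset of a direct sum $E_1\oplus\dots\oplus E_r$ of complex vector spaces. We prove that the inner and outer metrics of $X$ are bilipschitz equivalent, uniformly in the choice of hermitian norms on the summands, if and only if $X$ is algebraic and all its multidegrees are $0$ or $1$. The bilipschitz constant can then be bounded in terms of $r$ alone, and for hypersurfaces we give a bound polynomial in $r$. We obtain Lipschitz normally embedded singularities of every dimension, among them those of all multiaffine hypersurfaces.

## 1. Introduction

A subset $X$ of a hermitian vector space has an *outer metric* $d_o(x,y)=\|x-y\|$ and an *inner metric* $d_i(x,y)$, the infimum of the lengths of paths joining $x$ to $y$ in $X$. Following Birbrair and Mostowski [BM], one calls $X$ *Lipschitz normally embedded* (LNE) *with constant $K$* if $d_i\le Kd_o$.

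Fix a finite-dimensional complex vector space $E=E_1\oplus\dots\oplus E_r$. We call the $E_i$ its *blocks*. A hermitian norm on $E$ is *split* if the blocks are mutually orthogonal.

**Definition 1.1.** A subset $X\subset E$ is *uniformly LNE* if it is LNE with one and the same constant for all split norms.

Proving that a singular variety is LNE is usually hard. The arc criterion of Birbrair and Mendes [BMe] involves all pairs of real arcs. For normal surface germs, Neumann, Pedersen and Pichon [NPP1] reduced it to a condition on the liftings of certain curves by generic projections. This led to LNE for minimal surface singularities [NPP2] and for a family of superisolated singularities [MP]. In higher dimension the main known families are cones over smooth projective varieties and spaces of matrices of bounded rank, together with some of their linear sections [KKKL], [KPR]. We refer to [FP] for a survey, and to [FS2] for recent work on the size of the constant.

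Our main result, Theorem 3.2, characterizes uniform LNE in every dimension and codimension. It also uses generic projections, but only their degrees: the condition is that $X$ be *multiplicity-free*. The theorem gives a constant independent of $X$ and of the dimensions of the blocks, which is also valid for all sections of $X$ by products of affine subspaces. For hypersurfaces, Theorem 3.3 makes this constant explicit. Examples are given in Section 9.

The proof of Theorem 3.2 has two ingredients. The first is the theorem of Brion [Br] on degenerations of multiplicity-free varieties, in the form developed by Conca, De Negri and Gorla after work of Cartwright and Sturmfels [CS]. The second is Proposition 5.2, which passes from reducedness of degenerations to a metric estimate. It goes in the opposite direction to the theorem of Fernandes and Sampaio [FS1] that LNE germs have reduced tangent cones. The proof of Theorem 3.3 is independent and elementary. It rests on Lemma 7.1, which joins two roots of a polynomial $p$ by a path on which $p/p'$ is controlled.

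These results have two limits. They do not characterize LNE for a single fixed norm, for which our condition is only sufficient. And in codimension at least two we give no explicit value for the constant.

## 2. Product projections and multiplicity-free varieties

A *product projection* is a linear map
$$\ell=\ell_1\oplus\dots\oplus\ell_r\colon E\to\mathbb C^{d_1}\oplus\dots\oplus\mathbb C^{d_r}$$
with each $\ell_i\colon E_i\to\mathbb C^{d_i}$ surjective. A *product section* of $X\subset E$ is an intersection $X\cap(A_1\times\dots\times A_r)$, where each $A_i\subset E_i$ is a complex affine subspace. The fibers of $\ell|_X$ are product sections.

**Definition 2.1.** An irreducible algebraic variety $X\subset E$ of dimension $d$ is *multiplicity-free* if, whenever $d_1+\dots+d_r=d$, the generic fiber of the restriction to $X$ of a generic product projection has at most one point.

Let $\overline X$ be the closure of $X$ in $\prod_i\mathbb P(E_i\oplus\mathbb C)$. A generic product of linear subspaces of codimensions $d_i$ is transverse to $\overline X$ and misses $\overline X\smallsetminus X$. So the numbers of points in Definition 2.1 are the multidegrees of $\overline X$.

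Let $S$ be the $\mathbb Z^r$-graded coordinate ring of this product of projective spaces. Its variables of the $i$-th degree are the coordinates of $E_i$ and a homogenizing variable $w_i$. For a graded ideal $I\subset S$, we denote by $V(I)\subset E$ the subscheme obtained by setting all $w_i=1$. It is reduced if $I$ is radical.

**Definition 2.2** ([CDG2])**.** A graded ideal of $S$ is *Cartwright–Sturmfels* (CS) if it has the same $\mathbb Z^r$-graded Hilbert function as a radical ideal fixed by the standard Borel subgroup of $\prod_iGL(E_i\oplus\mathbb C)$.

We will use the following facts.

**Theorem 2.3.**

1. ([CDG1], [CDG2]) *Every CS ideal is radical.*
2. ([CDG2]) *If $I$ is CS and $h$ is a linear form in the variables of one degree, then the image of $I$ in the graded polynomial ring $S/(h)$ is CS.*
3. ([Br], see [CDG3] for this formulation) *If $X$ is multiplicity-free, then the prime ideal of $\overline X$ is CS.*

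## 3. Statement of the theorems

**Definition 3.1.** Let $x=(x_1,\dots,x_r)$ and $y=(y_1,\dots,y_r)$ be points of $E$. A *$K$-path* from $x$ to $y$ is a path of the form
$$s\longmapsto\big(x_i+t_i(s)(y_i-x_i)\big)_{i=1,\dots,r},$$
where each $t_i$ is a path from $0$ to $1$ in $\mathbb C$ of length at most $K$.

This definition involves no norm on $E$. For every split norm, a $K$-path has length at most
$$K\sum_i\|x_i-y_i\|\le K\sqrt r\,\|x-y\|.\tag{1}$$
Moreover, it lies in every product of affine subspaces which contains $x$ and $y$.

**Theorem 3.2** (Degree criterion for uniform LNE)**.** *For each $r\ge1$ there is a constant $K(r)$ with the following property. For every irreducible closed complex analytic subset $X$ of a space $E_1\oplus\dots\oplus E_r$, these conditions are equivalent:*

1. *$X$ is uniformly LNE;*
2. *every nonempty product section of $X$ is connected;*
3. *$X$ is algebraic and multiplicity-free;*
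4. *any two points of $X$ are joined by a $K(r)$-path in $X$.*

*When they hold, $X$ and all its product sections are LNE with constant $\sqrt r\,K(r)$ for every split norm.*

**Theorem 3.3** (Polynomial bound for hypersurfaces)**.** *Let $f$ be a polynomial on $E$, not necessarily irreducible, of degree at most one in each block. Then any two points of $\{f=0\}$ are joined by a $4000\,r^6$-path in $\{f=0\}$.*

**Remark 3.4.** The constant must grow with $r$. Let $r\ge2$ and $\omega=e^{2\pi i/r}$, and consider the points $(1,\dots,1)$ and $(\omega,\dots,\omega)$ of the hypersurface $z_1\cdots z_r=1$, whose blocks are the coordinates. Along a path joining them, the argument of $z_j$ changes by $2\pi/r+2\pi k_j$, where the integers $k_j$ have sum $-1$. So some $z_j$ reaches the negative real axis, and travels a length greater than $1$. As $|1-\omega|\le2\pi/r$, we get $K(r)\ge r/2\pi$.

## 4. Two points in a fiber

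In this section $X\subset E$ is an irreducible closed analytic subset of dimension $d\ge1$. Let $\ell\colon E\to\mathbb C^d$ be a product projection. We say that $x\in X$ is *regular for $\ell$* if $X$ is smooth at $x$ and $\ell|_X$ is a local biholomorphism there.

The next lemma adapts the familiar comparison of two sheets of a projection, as in [BFLS] and [NPP1].

**Lemma 4.1.** *Assume that $X$ satisfies (1) or (2) of Theorem 3.2. Then a regular point for $\ell$ is the only point of its fiber in $X$.*

*Proof.* Let $x$ be regular and suppose that $y\in X\smallsetminus\{x\}$ satisfies $\ell(y)=\ell(x)$. The fiber is a product section in which $x$ is isolated, so (2) fails.

Choose a compact neighborhood $W$ of $x$ in $X$ which does not contain $y$, and which the local biholomorphism $\ell$ identifies with a closed ball of radius $\eta$ about $\ell(x)$. Fix a split norm on $E$. For $\epsilon>0$, the formula
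$$\|v\|_\epsilon^2=\|\ell(v)\|^2+\epsilon^2\|v\|^2$$
defines another split norm. A path from $x$ to $y$ in $X$ has to leave $W$, so its length for this norm is at least $\eta$. On the other hand $\|x-y\|_\epsilon=\epsilon\|x-y\|$. Letting $\epsilon\to0$, we see that (1) fails. ∎

**Proposition 4.2.** *Each of conditions (1) and (2) of Theorem 3.2 implies (3).*

*Proof.* Choose a split norm and orthonormal coordinates in each block. All coordinate projections $E\to\mathbb C^d$ are then product projections. By Wirtinger's theorem, the $2d$-dimensional volume of $X\cap\{\|z\|\le\rho\}$ is the sum of the volumes of its images under these projections, counted with multiplicity.

Only regular points contribute to these volumes, and by Lemma 4.1 each projection is injective on its regular points. The volume is therefore $O(\rho^{2d})$. By Stoll's theorem [St], an analytic set of pure dimension $d$ with this volume growth is algebraic.

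Finally, a generic fiber of a product projection $X\to\mathbb C^d$ consists of regular points. By Lemma 4.1 it has at most one point. ∎

## 5. Reduced degenerations

We first need a form of the classical fact that a flat family with reduced special fiber has connected Milnor fibers. We include its proof.

**Lemma 5.1.** *Let $D\subset\mathbb C$ be a disc about $0$ with coordinate $\tau$. Let $\mathcal X\subset\mathbb C^n\times D$ be an analytic subspace, flat over $D$, whose fiber $X_0$ is reduced. Let $x(\tau),y(\tau)\in X_\tau$ be holomorphic sections with $x(0)=y(0)=0$. Then for all small $\tau$, the points $x(\tau)$ and $y(\tau)$ lie in the same connected component of $X_\tau\cap\{\|z\|\le1\}$.*

*Proof.* Let $\mathcal O$ be the local ring of $\mathcal X$ at the origin. Since $\tau$ is not a zero divisor and $\mathcal O/(\tau)$ is reduced, a nilpotent element of $\mathcal O$ is divisible by every power of $\tau$. So $\mathcal O$ is reduced, and $X_0$ is nowhere dense in $\mathcal X$ near the origin.

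By Lê's fibration theorem [Le], there are a small closed ball $B$ about the origin of $\mathbb C^n\times\mathbb C$ and a number $\delta>0$ such that
$$\tau\colon\ U:=\mathcal X\cap B\cap\{0<|\tau|<\delta\}\longrightarrow\{0<|\tau|<\delta\}$$
is a locally trivial fibration. We may assume that both sections lie in $B$ for $|\tau|<\delta$. In each fiber take the component which contains $x(\tau)$. By local triviality, the union of these components is open and closed in $U$. Let $e$ be its characteristic function.

As $e$ is locally constant off $X_0$, it extends holomorphically to the normalization of $\mathcal X$ near the origin. Its class modulo the structure sheaf of $\mathcal X$ is a section of a coherent sheaf, and is supported in $X_0$. By the Nullstellensatz, $a=\tau^ke$ belongs to $\mathcal O$ for some $k\ge0$. Take $k$ minimal.

If $k\ge1$, then $a^2=\tau^ka\in(\tau)$. Since $\mathcal O/(\tau)$ is reduced, $a\in(\tau)$, and then $\tau^{k-1}e\in\mathcal O$. This contradicts minimality.

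So $e\in\mathcal O$, and in particular $e$ extends continuously to the origin. It equals $1$ along the section $x$ and takes only the values $0$ and $1$ on $U$. It therefore equals $1$ along the section $y$ for small $\tau\ne0$. ∎

For $J\subset\{1,\dots,r\}$, let $S_J$ be the $\mathbb Z^r$-graded polynomial ring whose variables of the $i$-th degree are $w_i,t_i$ if $i\in J$, and $w_i$ alone otherwise. A graded ideal $I\subset S_J$ defines a subscheme $V(I)\subset\mathbb C^J$.

**Proposition 5.2.** *There is $\epsilon>0$, depending only on $r$, with the following property. For every $J$ and every CS ideal $I\subset S_J$, any two points of $V(I)$ of norm at most $\epsilon$ lie in the same connected component of $V(I)\cap\{\|t\|\le1\}$.*

*Proof.* There are finitely many subsets $J$, so we may fix one. A radical Borel-fixed ideal is generated by squarefree monomials. Hence the CS ideals of $S_J$ have only finitely many Hilbert functions.

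By Haiman and Sturmfels [HS], the graded ideals with a given Hilbert function are parametrized by a projective scheme carrying a flat universal family. The CS ideals of $S_J$ are thus the points of a projective scheme $H$. Dehomogenizing, we get a flat family over $H$ with fibers $V(I)$. By Theorem 2.3(1), all these fibers are reduced.

Let $\Sigma\subset H\times\mathbb C^J\times\mathbb C^J$ be the set of triples $(I,x,y)$ such that $x$ and $y$ lie in different components of $V(I)\cap\{\|t\|\le1\}$. By Hardt's triviality theorem [BCR, Section 9.3], the set $\Sigma$ is semialgebraic. If the proposition is false, then by compactness of $H$ some point $(I_0,0,0)$ lies in the closure of $\Sigma$. The curve selection lemma gives a real analytic arc $(I_\tau,x(\tau),y(\tau))$ which starts at this point and lies in $\Sigma$ for small $\tau>0$.

In an affine chart of a projective space containing $H$, the coordinates of this arc are convergent power series in $\tau$. They extend to a complex disc $D$. The equations of $H$, and those expressing $x(\tau),y(\tau)\in V(I_\tau)$, are holomorphic, so they remain valid on $D$. Pulling back the family to $D$ puts us in the situation of Lemma 5.1. Its conclusion contradicts the definition of $\Sigma$. ∎

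## 6. Proof of Theorem 3.2

To pass from connectedness to length we use the standard bound for geodesic diameters of algebraic sets.

**Theorem 6.1** ([YC, Chapter 4])**.** *For all $n$ and $k$ there is a constant $C$ with the following property. Let $V\subset\mathbb R^n$ be defined by polynomial equations of degree at most $k$, and let $B$ be a closed ball of radius $\rho$. Then any two points in one component of $V\cap B$ are joined in $V$ by a path of length at most $C\rho$.*

*Proof of Theorem 3.2.* We may assume that $X$ is not a point. By inequality (1) and the sentence following it, condition (4) implies conditions (1) and (2), and also the last assertion of the theorem. In view of Proposition 4.2, it remains to prove that (3) implies (4).

Let $X$ be multiplicity-free, let $x,y\in X$ and set $J=\{i:x_i\ne y_i\}$. Consider the product section
$$Y=\big\{t\in\mathbb C^J:\ (x_i+t_i(y_i-x_i))_i\in X\big\},$$
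where the $i$-th entry means $x_i$ when $i\notin J$. It contains $0$ and $\mathbf 1=(1,\dots,1)$.

In the ideal of $\overline X$, substitute $w_ix_i+t_i(y_i-x_i)$ for the variable point of $E_i$. This substitution is a succession of quotients by linear forms, each in the variables of one degree. By parts (3) and (2) of Theorem 2.3, it produces a CS ideal $I\subset S_J$, and $V(I)=Y$.

Homotheties of $\mathbb C^J$ come from graded automorphisms of $S_J$, so they preserve the class of CS ideals. We may therefore apply Proposition 5.2 to $(\epsilon/\sqrt r)\,Y$. It shows that $0$ and $\mathbf 1$ lie in one component of $Y\cap\{\|t\|\le\sqrt r/\epsilon\}$.

The set $Y$ is a fiber of one of the finitely many algebraic families constructed in the proof of Proposition 5.2. It is thus defined by equations whose degrees are bounded in terms of $r$. By Theorem 6.1, the points $0$ and $\mathbf 1$ are joined in $Y$ by a path of length at most some constant $K(r)\ge1$. Its coordinates, together with $t_i(s)=s$ for $i\notin J$, define a $K(r)$-path from $x$ to $y$ in $X$. ∎

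## 7. Paths between the roots of a polynomial

We will use the following consequence of Crofton's formula. Suppose that a piecewise smooth plane path lies in a disc of radius $\rho$, and that for almost every real line at most $k$ parameter values are mapped to that line. Then the path has length at most $\pi k\rho$.

**Lemma 7.1.** *Let $p\ne0$ be a polynomial of degree at most $r$ with $p(0)=p(1)=0$, and let $R$ be the rational function $p/p'$. There is a simple piecewise smooth path $\Gamma$ from $0$ to $1$ in $\mathbb C$ such that:*

1. *$|R|\le101\,r^3$ on $\Gamma$;*
2. *$\Gamma$ has length at most $7r^3$;*
3. *$\Gamma$ lies on a real algebraic curve of degree at most $2r+1$.*

*Proof.* Note that $r\ge2$. The zeros of $R$ are the roots of $p$, and $R(\infty)=\infty$. Choose $M\in[100r^3,101r^3]$ so that no critical value of $R$ has modulus $M$. Then $\Lambda=\{|R|=M\}$ is a finite disjoint union of smooth Jordan curves, across which $|R|-M$ changes sign. It is a real algebraic curve of degree at most $2r$. So its part in the disc $|t|\le r^2$ has length at most $2\pi r^3$, and
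$$\int_{\Lambda\cap\{|t|\le r^2\}}\Big|\frac{p'}p\Big|\,|dt|\le\frac{2\pi}{100}.\tag{2}$$

Let $\Lambda_0$ be a component of $\Lambda$ which meets $[0,1]$, say at $t_0$. We claim that $\Lambda_0$ lies in the disc $|t|<r^2$.

Otherwise $\Lambda_0$ contains an arc $A$ which runs inside the closed disc from $t_0$ to its boundary. Set $q=p/p(t_0)-1$. Then $q(0)=-1$, while (2) gives
$$|q|\le e^{2\pi/100}-1<\tfrac1{10}\quad\text{on }A.$$
We now use the classical device of projecting the zeros onto a ray. Write $q(t)=c\prod_j(t-a_j)$ and set $q^*(s)=|c|\prod_j(s-|a_j|)$. Then $|q^*(0)|=1$ and $|q^*(|t|)|\le|q(t)|$. As $|t|$ takes every value of $[1,r^2]$ on $A$, we have $|q^*|\le1/10$ on this interval. Chebyshev's inequality for the growth of a polynomial outside an interval gives
$$1=|q^*(0)|\le\frac1{10}\,T_r\Big(\frac{r^2+1}{r^2-1}\Big)\le\frac1{10}\Big(\frac{r+1}{r-1}\Big)^r\le\frac9{10},$$
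where $T_r$ is the Chebyshev polynomial. This contradiction proves the claim.

By (2) and the argument principle, the closed Jordan domain bounded by $\Lambda_0$ contains no root of $p$. In particular it contains neither $0$ nor $1$. The maximum principle for $p'/p$ shows that $|R|>M$ in its interior. Hence $|R|<M$ just outside it.

It follows that the closed domains obtained from the different components meeting $[0,1]$ are pairwise disjoint. Each interval of $[0,1]$ complementary to these domains misses $\Lambda$, and either contains $0$ or abuts on one of the domains. So $|R|<M$ on these intervals.

To construct $\Gamma$, start at $0$ and follow $[0,1]$. On reaching one of the domains, follow its boundary to the last point of $[0,1]$ in that domain, and then resume along $[0,1]$. The resulting path is simple and satisfies $|R|\le M$. It lies on $\Lambda\cup\mathbb R$ and has length at most $1+2\pi r^3\le7r^3$. ∎

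## 8. Proof of Theorem 3.3

A polynomial is *multiaffine* if it has degree at most one in each variable. A Newton step in a single variable then lands exactly on its zero set. We will lift the path of Lemma 7.1 by such steps. The next lemma lets us change the variable being used.

**Lemma 8.1.** *Let $h(a,b)$ be a multiaffine polynomial which vanishes at $(u,0)$ and $(0,v)$. These points are joined in $\{h=0\}$ by a path whose two coordinates have lengths at most $\frac\pi2|u|$ and $\frac\pi2|v|$ respectively.*

*Proof.* If $uv=0$, the two points lie on a coordinate axis, on which $h$ is affine. We then use the segment between them.

Otherwise we rescale so that $u=v=1$. Then $h=\alpha(1-a)(1-b)-\beta ab$ for some $\alpha,\beta\in\mathbb C$. If $\alpha=0$ we use the two segments through $(0,0)$, and if $\beta=0$ the two segments through $(1,1)$.

If $\alpha\beta\ne0$, write $\alpha/\beta=c^2$ with $\operatorname{Re}c\ge0$, and define a path by
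$$\frac a{1-a}=\frac cs,\qquad\frac b{1-b}=cs,\qquad0\le s\le\infty.$$
It lies in $\{h=0\}$. The map $z\mapsto z/(1+z)$ sends the closed right half-plane into the disc with diameter $[0,1]$. So each of $a$ and $b$ traces a segment or a circular arc between $0$ and $1$ inside this disc. Its length is at most $\pi/2$. ∎

*Proof of Theorem 3.3.* Let $x,y$ be zeros of $f$. The polynomial
$$F(t_1,\dots,t_r)=f\big((x_i+t_i(y_i-x_i))_i\big)$$
is multiaffine and vanishes at $0$ and $\mathbf 1$. We must join these two points in $V=\{F=0\}$ by a path each of whose coordinates has length at most $4000r^6$.

Set $p(t)=F(t\mathbf 1)$. If $p=0$ we use the diagonal segment. Otherwise $r\ge2$, and we let $\Gamma$ be the path of Lemma 7.1.

**Step 1: the liftings.** Set $g_i(t)=\frac{\partial F}{\partial t_i}(t\mathbf 1)$, so that $p'=\sum_ig_i$. For each $i$ with $g_i\ne0$, consider the rational function $u_i=-p/g_i$ and the point
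$$z_i(t)=t\mathbf 1+u_i(t)e_i,$$
where $e_i$ is the $i$-th basis vector. Since $F(t\mathbf 1+ue_i)=p(t)+ug_i(t)$, we have $z_i(t)\in V$ whenever $u_i(t)$ is finite.

We also have $\sum_i1/u_i=-1/R$. So at each point of $\Gamma$, some $u_i$ has modulus at most $101r^4$. For any $L\in[101r^4,102r^4]$, the closed sets
$$\Gamma_i=\{t\in\Gamma:|u_i(t)|\le L\}$$
therefore cover $\Gamma$.

**Step 2: counting.** Write $u_i$ in lowest terms. The inverse images under $u_i$ of the circles about $0$ form a pencil of real algebraic curves of degree at most $2r$, with no fixed component. The same holds for the inverse images of the lines with a given direction. By Bézout's theorem and Lemma 7.1(3), all but finitely many members of each pencil meet $\Gamma$ in at most $2r(2r+1)\le5r^2$ points.

We choose $L$ accordingly. Then each $\Gamma_i$ is a union of at most $6r^2$ closed arcs, some possibly reduced to points. By Crofton's formula, the total length of $u_i$ along $\Gamma_i$ is at most $5\pi r^2L$.

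**Step 3: assembling the path.** Cut $\Gamma$ into consecutive closed subarcs, each contained in one of the arcs of Step 2, using each of those arcs at most once. Over a subarc assigned to $\Gamma_i$, follow the lifting $z_i$.

Suppose that the index changes from $i$ to $j$ at a point $t$. We join $z_i(t)$ to $z_j(t)$ by applying Lemma 8.1 to $h(a,b)=F(t\mathbf 1+ae_i+be_j)$. This moves only the coordinates $i$ and $j$, each by a length at most $\pi L/2$.

At $t=0$, the points $0$ and $z_i(0)$ of $V$ lie on a line on which $F$ is affine. So the segment between them lies in $V$, and it has length at most $L$. We treat $t=1$ in the same way.

We have obtained a path from $0$ to $\mathbf 1$ in $V$. The length of its $i$-th coordinate is bounded by the sum of the contributions of $t$, of $u_i$, and of the two ends of each subarc assigned to $\Gamma_i$. This sum is at most
$$7r^3+5\pi r^2L+12r^2\cdot\frac\pi2L\le7r^3+11\pi\cdot102\,r^6<4000\,r^6.\qquad∎$$

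## 9. Examples

**Example 9.1** (Multiaffine hypersurfaces)**.** Take the coordinates as blocks. By Theorem 3.3 and inequality (1), the zero set of any multiaffine polynomial in $n$ variables is LNE with constant $4000\,n^{13/2}$, whatever its coefficients. This applies to Kirchhoff polynomials of graphs, to basis generating polynomials of matroids and to elementary symmetric polynomials. Taking rows as blocks, the same constant is valid for the set of $n\times n$ matrices with permanent zero.

**Example 9.2** (Matrices with constrained rows)**.** Let $E$ be the space of $r\times m$ matrices, with the rows as blocks. By Giambelli's formula (see [MS, Chapter 15]), the multidegrees of the variety of matrices of rank at most $k$ are the coefficients of a Schur polynomial in $r$ variables. Its partition has $r-k$ parts, each equal to $m-k$. These coefficients are $0$ or $1$ when $k=1$ and when $k=\min(r,m)-1$.

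Now let $A_1,\dots,A_r\subset\mathbb C^m$ be arbitrary affine subspaces. By Theorem 3.2, the matrices of nonmaximal rank whose $i$-th row lies in $A_i$ for all $i$ form an LNE set, with a constant depending only on $r$. The same holds for the matrices of rank at most one. No transversality is needed. This includes the complex singular triangular matrices of [KPR], and also the set of singular completions of any partially filled square matrix.

For $r=m=4$ and $k=2$, one coefficient equals $2$. So this variety, which is LNE by [KPR], is not uniformly LNE.

**Example 9.3** (Images of linear spaces)**.** Let $X$ be the closure of the image of a rational map $\mathbb C^d\dashrightarrow E$ whose $i$-th component is an affine map to $E_i$ divided by an affine function. The inverse image of a product of affine subspaces is a Zariski open subset of an affine subspace, so it is empty or irreducible. A generic finite product section lies in the image of the map, and therefore has at most one point. Thus $X$ is uniformly LNE. Reciprocal linear spaces and the affine charts of multiview varieties are of this form.

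**Example 9.4** (Unimodular toric varieties)**.** Let $A$ be an integer $d\times r$ matrix of rank $d$ whose maximal minors all lie in $\{0,\pm1\}$. Let $X\subset\mathbb C^r$ be the closure of the image of the associated monomial map. A coordinate projection $X\to\mathbb C^d$ has degree equal to the absolute value of the corresponding minor. So $X$ is multiplicity-free, and hence uniformly LNE.
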